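\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\MSO}{\ensuremath{\mathrm{MSO}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\str}{\mathbb}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\upp}{\mathsf{up}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\flip}{\mathsf{flip}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{No Effective Order Elimination on Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

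\begin{abstract}
We study whether the linear order can be removed from order-invariant
first-order sentences on graphs of bounded degree, and we show that this cannot
be done effectively. For every computable function~$f$ there is an
order-invariant sentence~$\phi$ that distinguishes two graphs of maximum
degree~$3$ which agree on all first-order sentences of quantifier rank
$f(|\phi|)$. Moreover, no algorithm translates order-invariant sentences into
plain first-order sentences on these graphs, even if the translation may be wrong
on finitely many graphs.
The reason is that a typical cubic graph has no harmless ordering. We construct
one first-order interpretation with parameters such that, for every finite
graph~$H$ and almost every cubic graph~$G$, the interpretation produces~$H$ from
\emph{every} ordering of~$G$. This rests on a counting theorem for permutations
that omit a definable pattern.
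\end{abstract}

\section{Introduction}

A first-order sentence that mentions a linear order is \emph{order-invariant} if
on every finite structure its truth value is the same for all linear orders of
the universe. Such sentences model database queries that may consult the way the
data is stored, but must not depend on it. An example of Gurevich
(see~\cite[Theorem~5.3]{Libkin}) shows that they express more than plain
first-order logic~\FO. Much of the later work asks on which classes of structures
the order can be eliminated, and at what price.

Elimination is possible on words and trees~\cite{BS}, on hollow
trees~\cite{GS}, and on structures of bounded treedepth~\cite{EEH}. In all these
cases it is effective. For treedepth there are explicit bounds on the size of the
resulting sentence. For words, trees and hollow trees the sentence can be found
by exhaustive search, since the monadic second-order theory of trees is
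decidable.

Graphs of bounded degree are the natural next case, as \FO{} is very well
understood on them. Grohe and Schwentick~\cite{GrSch} proved that order-invariant
formulas are local in the sense of Gaifman. Benedikt and Segoufin~\cite{BS}
proved that on bounded degree they can be expressed in monadic second-order
logic, and the question whether \FO{} suffices has been taken up repeatedly.
Positive answers have been given for three fragments: successor-invariant \FO{}
by Grange~\cite{Grange}, order-invariant cluster \FO{} by Ghasemi and
Grange~\cite{GG}, and local-order-invariant \FO{} by Aoki~\cite{Aoki}. For
algorithms one needs the effective form of the question: can an equivalent
first-order sentence be \emph{computed}? If so, Seese's theorem~\cite{Seese}
would give a uniform linear-time model-checking algorithm. Ghasemi and Grange
point out that they do not know whether their translation is computable, and they
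suggest lifting their construction of orders to the full logic.

We answer the effective question for the full logic in the negative. On graphs of
maximum degree~$3$, no computable function bounds the quantifier rank that \FO{}
needs in order to express an order-invariant sentence. In addition, no algorithm
finds a first-order sentence that agrees with a given order-invariant one on all
but finitely many such graphs (Theorem~\ref{thm:main}). The result is
unconditional, and the sentences we construct are invariant on all finite
structures.

Our starting point is the work of Eickmeyer et al.~\cite{Ordered}, which contains
two contrasting observations. If the order is given, then a matching suffices to
encode any graph: intervals stand for vertices, and matching edges between
intervals stand for edges. If the sentence is invariant, then we may choose the
auxiliary relation ourselves, and only the best choice matters. They use this
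freedom to add a successor relation along a suitable spanning tree, and so obtain
tractability on classes of bounded expansion. We show that for linear orders the
freedom does not help, because the interval encoding is present even in the best
order. More precisely, there is a fixed interpretation with parameters such that,
for every~$k$ and almost every cubic graph~$G$, every ordering of~$G$ interprets
all graphs with at most~$k$ vertices (Theorem~\ref{thm:cubic}). An
order-invariant sentence can then use the order to search for a finite model of
an arbitrary first-order sentence.

Two earlier results are close to this statement. Shelah and Simon~\cite{SS}
constructed finite edge-coloured graphs all of whose orderings interpret a
prescribed initial segment of arithmetic. In their graphs the degree is
unbounded. Bonnet et al.\ showed by counting that cubic graphs have unbounded
twin-width~\cite{TW2}, and that every hereditary class of ordered graphs of
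unbounded twin-width interprets all graphs~\cite{TW4}. So all orderings of cubic
graphs are complicated once we may pass to induced subgraphs, or add colours. An
invariant sentence can do neither. It has to pick out a large prescribed pattern
with a fixed number of parameters.

Our main technical result supplies these parameters. A spanning forest of an
ordered cubic graph leaves a set of edges which, sorted by their two ends, form a
permutation that carries almost all the information about the graph. We prove
that at most $N^{(1-\delta)N}$ permutations of length~$N$ have no definable copy
of a given pattern, where $\delta>0$ does not depend on the pattern
(Theorem~\ref{thm:perm}). We reveal the permutation one bit at a time, as in a
wavelet tree~\cite{GGV}. At most levels, either the next few bits can be
compressed, or we find a set that contains the pattern and all of whose subsets
are definable.

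Our results do not depend on, and do not decide, whether an equivalent
first-order sentence always exists. They also give no lower bound for
model-checking algorithms that work without translating the sentence.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:prelims} collects notation and the known results that we use.
The counting theorem for permutations is proved in Section~\ref{sec:perm} and
applied to cubic graphs in Section~\ref{sec:cubic}. In
Section~\ref{sec:invariant} we turn these graphs into order-invariant sentences
and prove the main theorem.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{General notation.}
We write $[k]$ for $\{1,\dots,k\}$ and $\triangle$ for symmetric difference.
Logarithms have base~$2$. Graphs are finite, simple and nonempty. A graph is
\emph{cubic} if all its vertices have degree~$3$.

\paragraph*{First-order logic.}
Structures are finite and relational, and the degree of a structure is the
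maximum degree of its Gaifman graph. We write $\str A\equiv_q\str B$ if $\str A$
and $\str B$ satisfy the same sentences of quantifier rank at most~$q$. A
sentence $\phi$ over $\sigma\cup\{<\}$ is \emph{order-invariant} if, for every
finite $\sigma$-structure~$\str A$, the truth value of $\phi$ in $(\str A,<)$ is
the same for all linear orders~$<$. We then write $\str A\models\phi$ if this
value is true. We use two classical theorems; see~\cite{Libkin}.
\begin{itemize}
\item (Trakhtenbrot) It is undecidable whether a first-order sentence holds in
some finite graph.
\item (Hanf; Fagin, Stockmeyer and Vardi~\cite{FSV}) From $q$ and $d$ one can
compute $r$ and $t$ with the following property. Let $\str A$ and $\str B$ have
degree at most~$d$. Suppose that each isomorphism type of $r$-neighbourhoods
occurs equally often in both, or at least $t$ times in both. Then
$\str A\equiv_q\str B$.
\end{itemize}

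\paragraph*{Cubic graphs.}
A property holds for \emph{almost all} cubic graphs if the proportion of cubic
graphs on the vertex set $[n]$ that have it tends to~$1$, for even $n\to\infty$.
We use the following facts.
\begin{enumerate}
\item[(C1)] There are at least $n^{3n/2}2^{-\Oh(n)}$ cubic graphs on~$[n]$. For
each fixed~$g$, the proportion of those with girth at least~$g$ tends to a
positive limit~\cite{Bol80}.
\item[(C2)] There is a constant $\gamma>0$ such that in almost all cubic graphs
every set $U$ of at most $n/2$ vertices has at least $\gamma|U|$ neighbours
outside~$U$~\cite{Bol88}. We call such graphs \emph{expanders}.
\item[(C3)] Almost all cubic graphs are Hamiltonian~\cite{RW}. Hence they are
connected and have a proper $3$-edge-colouring.
\end{enumerate}

\paragraph*{Permutations and set systems.}
We view a permutation as a \emph{bi-order} $(V,<_1,<_2)$, that is, a finite set
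with two linear orders. Bi-orders are counted up to isomorphism. A \emph{copy} of
a bi-order~$\pi$ is a subset that induces a bi-order isomorphic to~$\pi$. By the
theorem of Marcus and Tardos~\cite{MT}, for every $\pi$ there is a constant
$c_\pi$ such that at most $c_\pi^{\ell}$ bi-orders with $\ell$ elements have no
copy of~$\pi$.

A family $\Fam$ of subsets of an $a$-element set \emph{shatters} $C$ if every
subset of $C$ has the form $C\cap F$ with $F\in\Fam$. The Sauer--Shelah
lemma~\cite{Sauer,Shelah} states that if $\Fam$ shatters no set with more than
$d$ elements, then $|\Fam|\le\sum_{i\le d}\binom ai$. The usual entropy estimate
gives
\begin{equation}\label{eq:entropy}
\sum_{i\le 0.4a}\binom ai\le 2^{0.98a}\qquad\text{and}\qquad
\sum_{i\le 0.05a}\binom ai\le 2^{0.29a}.
\end{equation}

\section{Definable Patterns in Permutations}\label{sec:perm}

In this section we show that all but very few bi-orders contain a definable copy
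of any given pattern. We begin with the formula that will define it.

A \emph{box} in a bi-order is the intersection of a $<_1$-interval and a
$<_2$-interval. A box, possibly empty, is described by four parameters. Let $R$
and $S$ be disjoint sets and let $z\in R$. If the $<_2$-successor of $z$ in
$R\cup S$ exists and belongs to~$S$, we call it the \emph{partner} of $z$ in~$S$.
Distinct elements have distinct partners.

Let $\xi(x;\bar p)$ be the following first-order formula. Its $32$ parameters
describe boxes $R$, $S$ and $S_i,S_i'$ for $i\in[3]$. Writing $F_i$ for the set
of elements of $R$ that have a partner in $S_i$ which lies in~$S_i'$, the formula
says
\[
\text{``$x$ is the partner in $S$ of an element of $(F_1\triangle F_2)\cap F_3$''.}
\]

\begin{definition}
A subset $X$ of a bi-order is \emph{free} if every subset of $X$ is defined by
$\xi(x;\bar p)$ for some parameters~$\bar p$.
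\end{definition}

\begin{theorem}\label{thm:perm}
Let $\delta=10^{-5}$. For every bi-order $\pi$ and all sufficiently large~$N$, at
most $N^{(1-\delta)N}$ bi-orders with $N$ elements contain no free copy of~$\pi$.
\end{theorem}

A large family of sets shatters a large set, but we need a shattered set that can
itself be defined from the family. The next lemma provides one.

\begin{lemma}\label{lem:shatter}
Let $\Fam$ be a family of more than $2^{0.99a}$ subsets of an $a$-element set.
Then there are $F_1,F_2\in\Fam$ such that $F_1\triangle F_2$ has more than $a/20$
elements and is shattered by~$\Fam$.
\end{lemma}

\begin{proof}
By~\eqref{eq:entropy} and the Sauer--Shelah lemma, $\Fam$ shatters a set $C$ with
$|C|>0.4a$. There are fewer than $2^{0.6a}$ subsets of the complement of~$C$, so
more than $2^{0.39a}$ members of $\Fam$ agree outside~$C$. Let $F_1$ be one of
them. By~\eqref{eq:entropy}, another one, $F_2$, differs from $F_1$ in more than
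$0.05a$ elements. As $F_1\triangle F_2\subseteq C$, this set is shattered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Call a bi-order \emph{poor} if it has no free copy of~$\pi$. Let $m\ge512$ be a
power of two that is sufficiently large in terms of~$\pi$, and put
\[
\beta=2\log m,\qquad b=2^\beta=m^2,\qquad \ell=m/512,\qquad
K=2^{1000\beta},\qquad \eta=10^{-4}.
\]
We consider words of length $m$ over the ordered alphabet $\{0,\dots,b-1\}$. Such
a word is \emph{plain} if one of the following holds.
\begin{enumerate}
\item[(i)] At least $m/4$ positions carry a letter that occurs more than once.
\item[(ii)] Some set of $\ell$ positions has a linear order $<_1$ along which the
letters do not decrease, and which together with the natural order $<_2$ of the
positions forms a bi-order with no copy of~$\pi$.
\end{enumerate}

\begin{claim}\label{cl:plain}
There are at most $b^{m-m/2048}$ plain words.
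\end{claim}

\begin{proof}
In case~(i), at least $m/8$ positions repeat an earlier letter. We choose $m/8$
such positions, an earlier occurrence for each, and the remaining letters. This
gives at most $2^m m^{m/8}b^{m-m/8}=2^m b^{m-m/16}$ words. In case~(ii) we choose
the positions, the bi-order, the non-decreasing sequence of letters, and the
remaining letters. This gives at most
\[
2^m c_\pi^\ell\binom{b+\ell-1}{\ell}b^{m-\ell}
\le 2^m\Bigl(\frac{2ec_\pi}{\ell}\Bigr)^{\ell}b^m
=2^m(1024\,e\,c_\pi)^{m/512}\,b^{m-m/1024}
\]
words. The claim follows for large~$m$.
\end{proof}

We fix $m$ from now on. Constants in $\Oh$-notation may depend on it, and $N$ is
large. We take $V=\{0,\dots,N-1\}$ with $<_2$ the natural order. Let
$L=\lceil\log N\rceil$, and write the $<_1$-rank of each element as a string of
$L$ bits, the most significant bit first. These $LN$ bits determine the bi-order,
and we bound the number of ways to choose them.

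A \emph{$j$-block} is a class of elements with the same first $j$ bits. It is a
$<_1$-interval. For $v\in V$, take the nearest elements of its $j$-block to the
left and to the right of $v$ in~$<_2$, using $-1$ and $N$ if there are none. Let
$g_j(v)$ be their difference. Then $2\le g_j(v)\le N+1$, and $g_j(v)$ is
non-decreasing in~$j$.

Put $j_0=\lceil L/3\rceil$. A bi-order is \emph{crowded} if more than $N/100$
elements satisfy $g_{j_0}(v)\le N^{1/6}$.

\begin{claim}\label{cl:crowded}
There are at most $2^{\Oh(N)}N^{N-N/1200}$ crowded bi-orders.
\end{claim}

\begin{proof}
There are $\Oh(N^{1/3})$ many $j_0$-blocks. So in a crowded bi-order we can
select $\lceil N/200\rceil$ elements, each of which shares its first $j_0$ bits
with one of the preceding $N^{1/6}$ elements. There are at most $2^N$ selections.
For a selected element, these bits have at most $N^{1/6}$ possible values instead
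of $2^{j_0}\ge N^{1/3}$. Finally, $2^{LN}\le(2N)^N$.
\end{proof}

For $0\le j\le L-\beta$, we say that $v$ \emph{jumps} at level $j$ if
$g_{j+\beta}(v)>K g_j(v)$. The level is \emph{calm} if at most $N/100$ elements
jump at it.

\begin{claim}\label{cl:calm}
In every bi-order, at most $L/10$ levels are not calm.
\end{claim}

\begin{proof}
For fixed~$v$, the numbers $\log g_{j+\beta}(v)-\log g_j(v)$ are non-negative and
their sum is at most~$\beta L$. Each jump contributes more than $1000\beta$, so
$v$ jumps at most $L/1000$ times. Hence there are at most $NL/1000$ jumps in
total.
\end{proof}

The next claim is the heart of the proof. It says that at a calm level we save a
fixed fraction of the next bit, or of the next $\beta$ bits.

\begin{claim}\label{cl:step}
Let $j_0\le j\le 2L/3$, and fix the first $j$ bits of all elements. There are
\begin{itemize}
\item a set $Y$ of at most $2^{(1-\eta)N}$ assignments of bit $j+1$, and
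\item a set $Y'$ of at most $2^{(1-\eta)\beta N}$ assignments of bits
$j+1,\dots,j+\beta$,
\end{itemize}
such that every poor bi-order that has the given first bits, is not crowded, and
is calm at level~$j$ continues with an assignment from $Y$ or from~$Y'$.
\end{claim}

\begin{proof}
We first define some objects that depend only on the first $j$ bits. Cut each
$j$-block along $<_2$ into \emph{strips} of $m$ consecutive elements, discarding
fewer than $m$ elements per block. Every strip is a box. Only $\Oh(N^{2/3})$
elements are discarded, so there are at least $0.99N/m$ strips. The \emph{span}
$\sigma$ of a strip is the difference between its last and first element, and its
\emph{gaps} are the $m-1$ differences between consecutive elements. A strip is
\emph{regular} if $\sigma>N^{1/6}$ and at least $m/8$ of its gaps exceed
$\sigma/(2K)$.

For a regular strip, choose $s\in\N$ with $2^{s-1}<\sigma\le2^s$, and call
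$\lfloor 4Kv/2^s\rfloor$ the \emph{cell} of its element~$v$. The \emph{shape} of
the strip consists of $s$ and the sequence of its $m$ cells. For given~$s$ there
are at most $4KN/2^s+1$ choices for the first cell, and then at most $4K+2$ for
each of the others. Since $N^{1/6}<2^s<2N$, there are $\Oh(N^{5/6})$ shapes. For
each shape that occurs, let its \emph{leader} be the strip of that shape with the
smallest first element.

Let $S$ be a regular strip that is not a leader, and let $R$ be the leader of its
shape. Let $A\subseteq R$ be the set of elements that have a partner in~$S$. We
claim that
\begin{equation}\label{eq:partners}
|A|\ge m/16.
\end{equation}
A gap that exceeds $\sigma/(2K)>2^s/(4K)$ separates two different cells. So $R$
and $S$ meet the same cells, and there are more than $m/8$ of them. Pair the
first of these cells with the second, the third with the fourth, and so on. In
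each pair, an element of $R$ in the earlier cell precedes an element of $S$ in
the later one. Hence some element of $R$ in these two cells has a partner in~$S$.
This proves~\eqref{eq:partners}.

We put regular strips other than leaders in the same \emph{group} if they have
the same leader $R$ and the same set~$A$. There are $\Oh(N^{5/6})$ groups.

We now define $Y$ and~$Y'$. Given an assignment of bit $j+1$ and a strip $S$ in a
group, let $F(S)$ be the set of elements of $A$ whose partner in $S$ receives the
bit~$1$. Call the group \emph{small} if its strips give at most $2^{0.99|A|}$
different sets~$F(S)$. Let $Y$ consist of the assignments for which at least
$N/(2m)$ strips lie in small groups. To count them, we first specify the small
groups and their families of sets, in $2^{\Oh(N^{5/6})}$ ways.
By~\eqref{eq:partners}, each strip in a small group then has at most
$2^{m-m/1600}$ possible bit patterns. Thus
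\[
|Y|\le 2^{\Oh(N^{5/6})}\,2^{N-N/3200}\le2^{(1-\eta)N}.
\]
An assignment of bits $j+1,\dots,j+\beta$ gives each element a letter in
$\{0,\dots,b-1\}$, and hence each strip a word, read along~$<_2$. Let $Y'$
consist of the assignments for which at least $N/(4m)$ strips receive a plain
word. By Claim~\ref{cl:plain}, and as $m$ is large,
\[
|Y'|\le 2^{N/m}\,b^{N-N/8192}\le 2^{(1-\eta)\beta N}.
\]

Consider a bi-order as in the claim that does not continue in~$Y'$. We show that
it continues in~$Y$. Call $v$ \emph{exceptional} if it jumps at level $j$ or
$g_j(v)\le N^{1/6}$. At most $N/50$ elements are exceptional, so at most
$0.08N/m$ strips contain more than $m/4$ of them. Therefore at least $0.66N/m$
strips have a word that is not plain and contain at most $m/4$ exceptional
elements. Let $S$ be such a strip, with span~$\sigma$.

\emph{The strip $S$ is regular.} At least $m/2-2$ elements $v$ of $S$ are not
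exceptional, are neither first nor last in~$S$, and carry a letter that occurs
only once in~$S$. For such an element, the $(j+\beta)$-block of $v$ has no other
element between the ends of~$S$, so $g_{j+\beta}(v)>\sigma$. As $v$ does not
jump, $g_j(v)>\sigma/K$. Now $g_j(v)$ is the sum of the two gaps of $S$ next
to~$v$, so one of them exceeds $\sigma/(2K)$. This gives at least
$m/4-1\ge m/8$ such gaps. Also $\sigma\ge g_j(v)>N^{1/6}$.

\emph{If $S$ is not a leader, then its group is small.} Suppose not, and let $R$
and $A$ belong to the group. By Lemma~\ref{lem:shatter} and~\eqref{eq:partners},
the group contains strips $S_1,S_2$ such that $D=F(S_1)\triangle F(S_2)$ has more
than $m/320\ge\ell$ elements, and every subset of $D$ equals $D\cap F(S_3)$ for
some strip $S_3$ of the group. The elements of $S_i$ whose bit $j+1$ is~$1$ form
a box~$S_i'$. With the boxes $R,S,S_i,S_i'$ as parameters, $\xi$ defines the set
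of partners in $S$ of the elements of $D\cap F(S_3)$. Hence the set $X$ of
partners in $S$ of the elements of $D$ is free. The letters on $X$ do not
decrease along~$<_1$, we have $|X|\ge\ell$, and the word of $S$ is not plain. So
$X$ contains a copy of~$\pi$. This copy is free, although the bi-order is poor; a
contradiction.

As there are only $\Oh(N^{5/6})$ leaders, at least $N/(2m)$ strips lie in small
groups.
\end{proof}

It remains to count the poor bi-orders that are not crowded. Given one, start at
level $j=j_0$ and repeat the following while $j\le2L/3$. If $j$ is not calm, take
a \emph{full} step to $j+1$. Otherwise take a \emph{reduced} step, to $j+1$ if
the bi-order continues in the set $Y$ of Claim~\ref{cl:step}, and to $j+\beta$ if
it does not. By Claim~\ref{cl:calm}, the reduced steps cover at least
$L/3-L/10-1\ge L/5$ bit positions. There are at most $3^L$ sequences of steps.
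For a fixed sequence, we choose the bits level by level and apply
Claim~\ref{cl:step} at each reduced step. This leaves at most $2^{LN-\eta LN/5}$
possibilities. Together with Claim~\ref{cl:crowded}, the number of poor bi-orders
is at most
\[
2^{\Oh(N)}N^{N-N/1200}+3^L(2N)^{(1-2\delta)N}\le N^{(1-\delta)N}.\qedhere
\]
\end{proof}

\section{Ordered Cubic Graphs}\label{sec:cubic}

An \emph{interpretation with parameters} $\Theta$ is a pair of first-order
formulas over $\{E,<\}$ that define a set of tuples and an edge relation on it.
Both formulas have additional free variables~$\bar p$. We write
$\Theta(G,<,\bar p)$ for the resulting graph, which may be empty.

\begin{definition}
A cubic graph $G$ is \emph{$k$-universal} for $\Theta$ if for every linear order
$<$ on $V(G)$ and every graph $H$ with at most $k$ vertices there are parameters
$\bar p$ with $\Theta(G,<,\bar p)\cong H$.
\end{definition}

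\begin{theorem}\label{thm:cubic}
There is an interpretation with parameters $\Theta$ such that, for every~$k$,
almost all cubic graphs are $k$-universal for~$\Theta$. Moreover,
$\Theta(G,<,\bar p)$ always has at most $|E(G)|$ vertices.
\end{theorem}

The link with the previous section is the following lemma.

\begin{lemma}\label{lem:forest}
There is a first-order interpretation that defines in every ordered cubic graph
$(G,<)$, with the help of one parameter, a bi-order $B(G,<)$ on a subset of
$E(G)$, such that the following holds. For every bi-order~$\pi$, almost all cubic
graphs $G$ have the property that $B(G,<)$ contains a free copy of $\pi$ for
every order~$<$.
\end{lemma}

We first derive the theorem. The encoding is a variant of the interval encoding
in~\cite[Theorem~1]{Ordered}.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}, assuming Lemma~\ref{lem:forest}]
For $k\ge2$, let $\pi_k$ be the set $[k]\times[k]$, ordered row by row in $<_1$
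and column by column in~$<_2$. Two elements lie in the same row if and only if
the $<_1$-interval between them is increasing in~$<_2$. Columns are defined
symmetrically.

The interpretation $\Theta$ uses $\xi$ three times in $B(G,<)$, to define sets
$X$, $X_1$ and~$X_2$. Its vertex set is~$X_1$. Two distinct vertices are adjacent
if some element of $X_2$ is in the same row as one of them and in the same column
as the other, where the formulas for rows and columns are evaluated inside~$X$.
The vertices are edges of~$G$, so there are at most $|E(G)|$ of them.

Suppose that $B(G,<)$ has a free copy $X$ of~$\pi_k$, and let $H$ be a graph on
$[h]$ with $h\le k$. Then $X$, the set $X_1=\{(i,i):i\le h\}$ and the set
$X_2=\{(i,j):ij\in E(H)\}$ are all defined by~$\xi$. With these parameters
$\Theta$ produces~$H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $\epsilon=\delta/10$. By~(C2) there is a constant $\rho$ such that in an
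$n$-vertex expander any two sets of at least $\epsilon n$ vertices are at
distance at most~$\rho$. Indeed, the ball around each set grows by a factor
$1+\gamma$ in each step, until it has more than $n/2$ vertices.

Given $(G,<)$, let $I$ consist of the first $\lceil\epsilon n\rceil$ vertices.
The last vertex of $I$ is our parameter. A vertex is a \emph{root} if it lies in
$I$ or is at distance more than $\rho$ from~$I$. The \emph{parent} of any other
vertex is its least neighbour that is closer to~$I$. This defines a spanning
forest of depth at most~$\rho$. Order the vertices first by the root of their
tree and then by~$<$, and call this order~$\prec$. The trees are
$\prec$-intervals of size at most $3\cdot2^\rho$.

The elements of $B(G,<)$ are the edges outside the forest, written as pairs
$(u,v)$ with $u<v$. The order $<_1$ compares first $u$ and then $v$ by~$\prec$.
The order $<_2$ compares first $v$ and then~$u$. All of this is first-order
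definable, as $\rho$ is a constant. If $G$ is an expander, there are at most
$2\epsilon n+1$ roots. The number $N$ of elements of $B(G,<)$ is $n/2$ plus the
number of roots, so $n/2\le N\le(1/2+3\epsilon)n$ for large~$n$.

We claim that the isomorphism type of $B(G,<)$ and $\Oh(n)$ further bits
determine $G$ up to isomorphism. For each vertex, in the order~$\prec$, we record
the offset of its parent in~$\prec$, and the numbers of elements of $B(G,<)$ in
which it is the first and the second component. The offsets determine the forest.
The two numbers let us read off the first component of an element from its
$<_1$-rank, and the second component from its $<_2$-rank. This determines the
remaining edges.

Now consider the expanders on $[n]$ that have some order for which $B(G,<)$ has
no free copy of~$\pi$. By Theorem~\ref{thm:perm}, their number is at most
\[
n!\cdot2^{\Oh(n)}\cdot n^{(1-\delta)(1/2+3\epsilon)n}
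\le 2^{\Oh(n)}\,n^{(3/2-\delta/5)n}.
\]
By~(C1) this is a vanishing proportion of all cubic graphs, and by~(C2) so is the
number of non-expanders.
\end{proof}

We fix $\Theta$ from now on. Let $\chi_1,\chi_2,\dots$ be an effective
enumeration of all first-order sentences about graphs. Let $\mu(\chi)$ be the
least number of vertices of a graph satisfying~$\chi$, or $\infty$ if there is
none. Let $\chi^\Theta$ be the sentence over $\{E,<\}$ saying that for some
$\bar p$ the graph $\Theta(G,<,\bar p)$ is nonempty and satisfies~$\chi$.

On a $k$-universal graph~$G$, the sentence $\chi^\Theta$ is true for all orders
if $\mu(\chi)\le k$, and false for all orders if $\mu(\chi)>|E(G)|$. Between
these bounds it may depend on the order. We therefore select graphs that avoid
this range.

\begin{lemma}\label{lem:sequence}
There is a computable sequence $G_1,G_2,\dots$ of connected, properly
$3$-edge-coloured cubic graphs of strictly increasing size, such that $G_i$ has
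girth at least $i$ and is $i$-universal, and such that for all $e\le i$ the truth
value of $\chi_e^\Theta$ in $(G_i,<)$ does not depend on~$<$.
\end{lemma}

\begin{proof}
Universality is decidable by brute force. Suppose $G_1,\dots,G_{i-1}$ have been
found, and put $k_0=i$. For $j=0,\dots,i$, search for a $k_j$-universal,
connected, $3$-edge-colourable cubic graph $G^j$ of girth at least $i$ that is
larger than the graphs $G_1,\dots,G_{i-1}$, and put
$k_{j+1}=\max(k_j,|E(G^j)|)$. The search succeeds by Theorem~\ref{thm:cubic},
(C1) and~(C3). The $i+1$ intervals $(k_j,k_{j+1}]$ are disjoint, so one of them
contains none of $\mu(\chi_1),\dots,\mu(\chi_i)$. We find such a $j$ by checking
all graphs with at most $k_{i+1}$ vertices, and let $G_i$ be $G^j$ with a proper
$3$-edge-colouring.
\end{proof}

\begin{corollary}
There is a class of cubic graphs with a decidable first-order theory such that,
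however its members are ordered, the resulting class interprets all graphs with
parameters and has an undecidable first-order theory.
\end{corollary}

\begin{proof}
Take the graphs~$G_i$, without their colours. For $i>2r+1$ all their
$r$-neighbourhoods are the same tree. By Hanf's theorem they are $q$-equivalent
from some index on, and this index is computable from~$q$. So their theory is
decidable. For any choice of orders, $\chi^\Theta$ holds in some $(G_i,<)$ if and
only if $\mu(\chi)<\infty$.
\end{proof}

\section{Order-Invariant FO on Graphs of Bounded Degree}\label{sec:invariant}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every computable $f\colon\N\to\N$ there are an order-invariant
sentence $\phi$ over $\{E,<\}$ and graphs $G,H$ of maximum degree at most $3$
such that $G\equiv_{f(|\phi|)}H$, but $G\models\phi$ and $H\not\models\phi$.
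\item[(b)] There is no algorithm that, given an order-invariant sentence $\phi$
over $\{E,<\}$, outputs a sentence over $\{E\}$ that agrees with $\phi$ on all
but finitely many graphs of maximum degree at most~$3$.
\end{enumerate}
\end{theorem}

The sentence $\chi_e^\Theta$ is invariant on $G_e,G_{e+1},\dots$, but we need
invariance on all finite structures. To achieve this we attach to each $G_i$ a
certificate which a first-order sentence can check. Attaching computations to
structures of bounded degree is a familiar device, see e.g.~\cite{DK}. Here we
must also make sure that the certificate does not help plain \FO{} to tell the
graphs $G_i$ apart.

\subsection{Certifying the graphs}

\begin{lemma}\label{lem:certificate}
There are a signature~$\tau$, a first-order sentence $\alpha$ over~$\tau$, and
first-order formulas defining in each model of $\alpha$ a graph on a subset of
the universe, called its \emph{core}, such that the following hold.
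\begin{enumerate}
\item[(1)] The core of every finite model of $\alpha$ is isomorphic to
some~$G_i$.
\item[(2)] There is an algorithm that, given~$q$, lists an infinite sequence
$\str K_1\equiv_q\str K_2\equiv_q\cdots$ of finite models of $\alpha$ with cores
of strictly increasing size.
\end{enumerate}
The signature consists of unary symbols and five binary symbols, and $\alpha$
implies that the latter are partial injections.
\end{lemma}

\begin{proof}
The certificate has two parts. A token walks through the graph and records a word
that identifies it, and a tiling checks this word.

\paragraph*{Runs.}
We view the three colour classes of $G_i$ as involutions, and write $v\cdot u$
for the vertex reached from $v$ along a word $u\in[3]^*$. Fix a vertex $o$
of~$G_i$, and let $n=|V(G_i)|$. A \emph{configuration} consists of the position
of a token and a set of marked vertices. There are five \emph{actions}. The
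actions $1,2,3$ move the token along an edge of that colour, $\flip$ changes the
mark at the token, and $\stay$ does nothing. A \emph{transition} is a
configuration together with an action. The \emph{trace} of a run lists its
actions, each with a bit telling whether the token is on $o$ before the action.
It is a word over a fixed alphabet~$\Sigma$.

Every configuration is reachable from every other. So we can compute a run on
$G_i$ that starts with the token on $o$ and no marks, and does the following.
\begin{itemize}
\item It performs $\stay$.
\item For each $u\in[3]^*$ of length at most $2n$, it performs $u$ and then the
reverse of~$u$.
\item It then uses every transition at least $i$ times.
\item It brings the token to $o$ with all vertices marked, and performs $\stay$.
\end{itemize}
Let $w_i$ be its trace, and let $\Box$ be the letter $(\stay,1)$.

\begin{claim}\label{cl:identify}
Let $C$ be a set with three involutions that is connected under them, and let
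$o'\in C$. If some run on $(C,o')$ that starts with the token on $o'$ has a trace
beginning with~$w_i$, then $C$ is isomorphic to~$G_i$.
\end{claim}

\begin{proof}
The bits in the trace show that, for words $u$ of length at most~$2n$, we have
$o'\cdot u=o'$ if and only if $o\cdot u=o$. For each vertex $v$ of $G_i$ choose a
word $u_v$ of length less than $n$ with $o\cdot u_v=v$, and put
$h(v)=o'\cdot u_v$. Testing $u_v$ followed by the reverse of $u_{v'}$ shows that
$h$ is injective. Testing $u_vc$ followed by the reverse of $u_{v\cdot c}$ shows
that $h(v\cdot c)=h(v)\cdot c$ for $c\in[3]$. As $C$ is connected, $h$ is onto.
\end{proof}

\paragraph*{Tilings.}
A \emph{tile} is a square with a colour on each side, and in a tiling adjacent
sides must have the same colour. The language
$W=\{w_i\Box^k: i\ge1,\ k\ge0\}$ is decidable. The standard simulation of Turing
machines by tilings, with the trailing letters $\Box$ providing work space, gives
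a finite set of tiles and a colour $\#\notin\Sigma$ with the following
properties. Call a tiled rectangle \emph{valid} if its left, right and top sides
have colour~$\#$ and its bottom side is a word over~$\Sigma$. Then the bottom
side of every valid rectangle is in~$W$, and from $i$ we can compute a valid
rectangle $T_i$ whose bottom side is in $w_i\Box^*$. By adding a first row that
only copies the input, we may assume that $T_i$ has at least two rows and that
each tile in its bottom row is determined by its letter.

We add a new colour $\circ$ and some \emph{filler} tiles. The \emph{empty} tile
has $\circ$ on all four sides. For each old colour there are two \emph{wires},
which have this colour on two opposite sides and $\circ$ on the other two. In a
rectangle tiled with old tiles and fillers, the left and right colours along a
row are either all old or all~$\circ$. We call the row \emph{real} in the first
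case, and define real columns likewise. If there are real rows and real columns,
then their intersections form a rectangle tiled with old tiles.

\paragraph*{The sentence.}
The signature has binary symbols $e_1,e_2,e_3,\rgt,\upp$ and unary symbols $Z$
and~$Q$, as well as unary symbols for the token, the marks, the actions and the
tiles. We use $\rgt$, $\upp$ and their inverses to speak of right, upper, left
and lower neighbours. The sentence $\alpha$ states the following.
\begin{enumerate}
\item[(A1)] The binary relations are partial injections. The $e_c$ are
involutions of~$Z$. The map $\rgt$ and its inverse preserve $Z$ and~$Q$. On $Z$
they commute with each~$e_c$, one side being defined exactly when the other is.
\item[(A2)] Every element of $Z$ carries one action, and the $e_c$ preserve it.
If $x\in Z$ has a right neighbour~$y$, then the token and mark at $y$ result from
this action. That is, $y$ has a token if and only if $e_c(x)$ has one, for the
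action $c\in[3]$, and if and only if $x$ has one, for the other actions. The
marks of $x$ and $y$ differ exactly if $x$ has a token and the action is~$\flip$.
\item[(A3)] Let $C$ be the set of elements of $Z$ without a left neighbour.
Exactly one element $o'$ of $C$ lies in~$Q$, it is the only element of $C$ with a
token, and no element of $C$ is marked. All elements of $Z$ without a right
neighbour are marked.
\item[(A4)] The relation $\upp$ is contained in $Q\times Q$. On~$Q$, having a
left or a right neighbour is invariant under $\upp$, and having a lower or an
upper neighbour is invariant under $\rgt$. The two maps commute where both are
defined. The elements of $Q$ without a lower neighbour are those of $Q\cap Z$.
\item[(A5)] Every element of $Q$ carries one old tile or filler, and adjacent
sides match. A left, right or top side without a neighbour has colour $\#$
or~$\circ$. For $x\in Q\cap Z$, either the bottom colour of $x$ is $\circ$ and
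its action is $\stay$, or the bottom colour is the letter formed by its action
and the bit telling whether $x$ has a token.
\end{enumerate}
The core is the set $C$ with the edges given by $e_1,e_2,e_3$.

We prove~(1). Take a finite model and a connected component of its core.
Iterating $\rgt$ gives a finite sequence of isomorphic copies of this component,
with one action on each copy. If the component did not contain~$o'$, then no copy
would contain a token or a mark, contradicting~(A3) for the last copy. So the
core is connected, and its copies describe a run on $(C,o')$.

The copies of $o'$ lie in $Q\cap Z$. By~(A4) and finiteness, iterating $\upp$
from them gives a tiled rectangle. It has a real column, since some action is
$\flip$. It has a real row, since otherwise a letter of $\Sigma$ would appear on
its top side. The real rows and columns thus form a valid rectangle. The other
columns carry the action $\stay$, so deleting them leaves a run whose trace is
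in~$W$. Now~(1) follows from Claim~\ref{cl:identify}.

\paragraph*{Equivalent models.}
We turn to~(2). Given~$q$, let $r$ and $t$ be the numbers from Hanf's theorem for
degree~$6$, and put $s=2r+3$. We build a model $\str M_i$ of $\alpha$ with
core~$G_i$. Replace each tile of $T_i$ by an $s\times s$ \emph{square}, with this
tile in the centre, the matching wires on the middle row and column, and empty
tiles elsewhere. This gives~$Q$, say with $w$ columns. Let
$Z=V(G_i)\times[w]$, where the $e_c$ act on the first coordinate and $\rgt$ on
the second, and identify $\{o\}\times[w]$ with the bottom row of~$Q$. The middle
column of each bottom square carries the action of its letter, and all other
columns carry $\stay$. Tokens and marks are as prescribed by the run. Then
$\str M_i\models\alpha$, and $\str M_i$ has degree at most~$6$.

An $r$-neighbourhood does not reach the middle column of the next square to the
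left or right, nor the middle row of the next square above or below. We use this
to count neighbourhood types, assuming $i>2r+3$.

First consider the elements of the squares outside the bottom row. The
\emph{kind} of such a square is its central tile together with the set of sides
of the rectangle that it touches. Outside its own square, an element sees only
empty tiles and continuations of the wires of this square. So its neighbourhood
type is determined by its position in the square and by the kind. The set of
kinds is finite and does not depend on~$q$.

Every other element lies in a bottom square or in the part of $Z$ over the
columns of that square. The square corresponds to one transition of the run. Let
$v$ be the first coordinate of the element if it is in~$Z$, and let $v=o$
otherwise. The neighbourhood type of the element is determined by
\begin{itemize}
\item its row and column in the square, where $Z$ counts as the lowest row,
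\item the action, and whether the square is the first, the last or an inner one,
and
\item the ball of radius $r+1$ around $v$ in~$G_i$, decorated with $o$ and with
the configuration before the action.
\end{itemize}
Here we use that bottom tiles are determined by their letters, and that the
letter is determined by the data above whenever $Q$ is visible from the element.
Since $G_i$ has girth more than $2r+3$, the undecorated ball is always the same
edge-coloured tree. Every decoration of this tree, with $o$ and the token each
anywhere or absent and with arbitrary marks, arises for some $v$ and some
configuration. Every transition is used in at least $i-2$ inner squares. Hence
the set of types arising from inner bottom squares does not depend on~$i$, and
each of them occurs at least $i-2$ times. In the first and the last bottom square
the action is $\stay$, the token is on~$o$, and either no vertex or every vertex
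is marked. There the vertices $v$ within distance $r+1$ of $o$ contribute the
same types, equally often, for all~$i$. The remaining vertices, of which there
are at least $i-3\cdot2^{r+1}$, all behave alike.

It remains to control the numbers of squares of each kind, which depend only
on~$T_i$. Along a suitable subsequence of the~$T_i$, each of these finitely many
numbers is constant or tends to infinity. Let $\nu$ be the map from kinds to
$\N\cup\{\infty\}$ that records the limits. It is a finite object independent
of~$q$, so we can build it into the algorithm. The algorithm lists the structures
$\str M_i$ for those $i>t+3\cdot2^{r+1}$ for which each kind $\kappa$ occurs
exactly $\nu(\kappa)$ times if $\nu(\kappa)$ is finite, and at least $t$ times
otherwise. There are infinitely many such~$i$. In any two of the listed
structures, each $r$-neighbourhood type occurs equally often or at least $t$
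times in both. By Hanf's theorem they are $q$-equivalent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first recall a standard encoding of $\tau$-structures by graphs. Fix a
sufficiently large constant~$\lambda$. Given a model $\str K$ of~$\alpha$,
replace each element $x$ by a cycle $x_1\dots x_\lambda$, with pendant paths of
lengths $2$ and $3$ at $x_1$ and~$x_2$. Reserve a separate index $a>2$ for each
unary symbol, and attach a leaf to $x_a$ if the symbol holds at~$x$. Reserve two
further indices $a,a'$ for each binary symbol, and join $x_a$ to $y_{a'}$ by a
new path of length $\lambda+1$ if the symbol holds at $(x,y)$. Call the resulting
graph~$\str K^*$.

Since the binary relations are partial injections, $\str K^*$ has maximum
degree~$3$. Each of its vertices belongs to one element of~$\str K$, where a
joining path belongs to its source. Transferring strategies in the
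Ehrenfeucht--Fra\"\i ss\'e game along this correspondence shows that
$\str K\equiv_{q+1}\str L$ implies $\str K^*\equiv_q\str L^*$. Conversely, the
cycles of length $\lambda$ in $\str K^*$ are exactly those that replace elements.
So a fixed interpretation without parameters recovers $\str K$ on the
vertices~$x_1$. Applying it to a sentence $\phi$ over $\tau\cup\{<\}$, and
requiring the interpreted universe to be nonempty, gives a sentence $\phi^*$ over
$\{E,<\}$. If $\phi$ is order-invariant, then so is~$\phi^*$, and
$\str K\models\phi$ if and only if $\str K^*\models\phi^*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $e\ge1$, let $\phi_e$ be the conjunction of~$\alpha$, the statement that the
core has at least $|V(G_e)|$ elements, and the sentence $\chi_e^\Theta$
relativised to the core. It can be computed from~$e$.

The sentence $\phi_e$ is order-invariant on all finite $\tau$-structures. Its
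first two conjuncts do not mention the order. If they hold, then by
Lemma~\ref{lem:certificate}(1) the core is isomorphic to $G_i$ for some $i\ge e$,
and by Lemma~\ref{lem:sequence} the third conjunct does not depend on the order.
Furthermore, since $G_i$ is $i$-universal, we have the following.
\begin{itemize}
\item[$(\ast)$] If $\chi_e$ holds in some finite graph, then $\phi_e$ holds in
every finite model of $\alpha$ with a sufficiently large core. Otherwise $\phi_e$
holds in no finite model of~$\alpha$.
\end{itemize}

Suppose that~(a) fails for a computable function~$f$. Given~$e$, put
$q=f(|\phi_e^*|)$, and let $\str K_1,\str K_2,\dots$ be the sequence from
Lemma~\ref{lem:certificate}(2) for $q+1$. The graphs $\str K_j^*$ are
$q$-equivalent, so by assumption they agree on~$\phi_e^*$. By~$(\ast)$, $\chi_e$
holds in some finite graph if and only if $\str K_1\models\phi_e$. We can decide
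this by evaluating $\phi_e$ with an arbitrary order, which contradicts
Trakhtenbrot's theorem.

Suppose that an algorithm as in~(b) exists. Given~$e$, let $\psi$ be its output
on~$\phi_e^*$, let $q$ be the quantifier rank of~$\psi$, and take the sequence
for $q+1$ again. All graphs $\str K_j^*$ agree on~$\psi$, and for large $j$ they
satisfy $\psi$ if and only if they satisfy~$\phi_e^*$. By~$(\ast)$, $\chi_e$
holds in some finite graph if and only if $\str K_1^*\models\psi$. This is the
same contradiction.
\end{proof}

\end{document}
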